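\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\hS}{\widehat S}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}

\begin{document}

\title{The sharp genus bound for toroidal surgeries on hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a hyperbolic knot of genus $g$ in the $3$-sphere. We show that if $r$-surgery on $K$ contains an incompressible torus, then $|r|\le 4g$. This proves a conjecture of Teragaito. We also show that equality is possible only when $K$ bounds a once-punctured Klein bottle with boundary slope $r$. The main estimate holds for null-homologous knots in any closed orientable $3$-manifold.
\end{abstract}

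\maketitle

\section{Introduction}

Let $K$ be a hyperbolic knot in $S^3$, and let $g(K)$ be its genus. For $r\in\mathbb Q$, write $K(r)$ for the result of $r$-surgery on $K$. The manifold $K(r)$ and the slope $r$ are called \textit{toroidal} if $K(r)$ contains an incompressible torus. By Thurston's theorem on hyperbolic Dehn surgery, $K$ has only finitely many toroidal slopes.

How far apart two toroidal slopes can be is well understood. Gordon \cite{Go} proved that their distance is at most $8$, Goda and Teragaito \cite{GT2} studied distance $5$, and Gordon and Wu \cite{GW2} classified the examples at distances $4$ and $5$. These results do not say where the toroidal slopes lie. Teragaito \cite{T} conjectured that they satisfy $|r|\le 4g(K)$, and proved this for genus one knots and for alternating knots. Ichihara \cite{I} gave a linear bound with a larger constant. Ichihara and Teragaito \cite{IT} proved the conjectured bound when $K(r)$ contains a Klein bottle, and Ni \cite{N} proved it for fibered knots with right-veering monodromy. Eudave-Mu\~noz and Guzm\'an-Trist\'an \cite{EG} obtained bounds depending on the \textit{hitting number}, the least number of points in which an incompressible torus meets the core of the surgery. Their bounds give the conjecture for non-integral slopes and for hitting number at least six, but not for hitting number two or four.

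We prove the conjecture in full, together with a description of the extremal case.

\begin{theorem}\label{thm:main}
Let $K$ be a hyperbolic knot in $S^3$. If $K(r)$ is toroidal, then $|r|\le 4g(K)$. If moreover $|r|=4g(K)$, then $K$ bounds a once-punctured Klein bottle with boundary slope $r$.
\end{theorem}

The bound is attained in every genus. The two-bridge knot with Conway notation $[3,2g]$ has genus $g$ and a toroidal slope of absolute value $4g$ \cite{BW}. The slope $20$ of the $(-2,3,7)$-pretzel knot is another example.

\begin{corollary}
If a hyperbolic knot $K$ in $S^3$ has crosscap number at least three, then all its toroidal slopes satisfy $|r|<4g(K)$.
\end{corollary}

Theorem \ref{thm:main} is deduced from the following result, in which the ambient manifold is arbitrary. Slopes are measured against the boundary of a Seifert surface.

\begin{theorem}\label{thm:general}
Let $K$ be a null-homologous hyperbolic knot of genus $g$ in a closed orientable $3$-manifold, and let $r$ be an integer. If $K(r)$ is irreducible and toroidal and contains no Klein bottle, then $|r|\le 4g-1$.
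\end{theorem}

As in \cite{GT1,T,IT,EG}, we study the intersection of a Seifert surface with a small surface in $K(r)$. An Euler characteristic count shows that a large slope produces many short faces, but this count alone is too weak. We combine it with the fact that, for an integral slope, the intersection points occur in the same cyclic order on the boundaries of both surfaces. Parallel short faces then force the neighboring faces to be long.

Section \ref{sec:pre} sets up the intersection graphs. Section \ref{sec:generic} treats hitting number at least six, by a variant of the analysis of three-sided faces due to Gordon and Luecke \cite{GL1}. Sections \ref{sec:four} and \ref{sec:two} treat hitting numbers four and two. The theorems are proved in Section \ref{sec:end}.

\section{Preliminaries}\label{sec:pre}

Until the end of Section \ref{sec:two}, let $K$ and $r$ satisfy the hypotheses of Theorem \ref{thm:general}, and suppose for a contradiction that $|r|\ge 4g$. Reversing the orientation if necessary, we take $r>0$. Put
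\[ \delta=r-4g+2. \]
Thus $\delta\ge2$, and $\delta=2$ exactly when $r=4g$.

Let $M$ be the exterior of $K$, let $Y=K(r)$, and let $K^*$ be the core of the attached solid torus. Choose an incompressible torus $\hS$ in $Y$ meeting $K^*$ in the least possible number $s$ of points. It meets the solid torus in meridian disks $u_1,\dots,u_s$, numbered in order modulo $s$. The part of the solid torus between $u_i$ and $u_{i+1}$ is the \textit{handle} $H_i$. The surface $S=\hS\cap M$ is incompressible and boundary-incompressible, and so is a Seifert surface $F$ of genus $g$. We arrange that $\partial F$ meets each $\partial u_i$ in $r$ points, that no circle of $F\cap S$ bounds a disk in either surface, and that no arc of $F\cap S$ is boundary-parallel in either surface.

Name the points of $\partial F\cap\partial S$ by pairs $(i,t)$, where $(i,t)\in\partial u_i$ and $t\in\mathbb Z/r$, so that $\partial F$ passes through
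\[ \dots,(1,t),(2,t),\dots,(s,t),(1,t+1),\dots \]
in this order. We call $i$ the \textit{label} and $t$ the \textit{index}. Since $r$ is an integer, the points on each $\partial u_i$ also occur in the order of their indices. In the language of \cite{GW1}, the jumping number is one.

The arcs of $F\cap S$ are called \textit{edges}, and the $u_i$ are \textit{vertices}. The surface $F$ has one boundary component, so by the parity rule \cite{CGLS} every edge joins two vertices at which $K^*$ crosses $\hS$ in opposite directions. Hence a family of edges parallel in $S$ acts on indices by a translation. That is, if an edge joins $(i,t)$ to $(j,t')$, then the next edge of its family joins $(i,t+1)$ to $(j,t'+1)$. A maximal such family is a \textit{class}.

A \textit{face} is a component of $F$ cut along $S$. A \textit{corner} is an arc of $\partial F$ between consecutive points $(i,t)$, and it runs over one handle. A \textit{cycle} is a boundary component of a face which contains corners, and its \textit{length} is its number of edges. A cycle that is null-homotopic in $M$ bounds a disk face, because $F$ is incompressible. No disk face has length one. A \textit{Scharlemann cycle} is a disk face whose corners all lie on one handle $H_i$, and $\{i,i+1\}$ is its \textit{label pair}. It is an \textit{$S$-cycle} if it has length two. It is \textit{extended} if the face across each of its edges is a bigon.

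Exactly $r$ edges have an endpoint with a given label $x$. Cut $F$ along these edges only, and let $n(E)$ be the number of sides of a resulting piece $E$. Then $\sum\chi(E)=r+1-2g$ and $\sum n(E)=2r$, so
\begin{equation}\label{eq:x}
\sum_E\bigl(4\chi(E)-n(E)\bigr)=2\delta>0 .
\end{equation}
A piece which is a disk is an \textit{$x$-face}. Every $x$-face contains a Scharlemann cycle \cite[Proposition 5.1]{HM}, and the existence of a Scharlemann cycle implies that $\hS$ is separating \cite{BZ}. So $s$ is even, and $Y=\B\cup_{\hS}\W$. Faces and handles are \textit{black} if they lie in $\B$ and \textit{white} if they lie in $\W$.

\begin{lemma}\label{lem:known}
\begin{itemize}
\item[(1)] The edges of a Scharlemann cycle do not lie in a disk in $\hS$.
\item[(2)] No two $S$-cycles have disjoint label pairs.
\item[(3)] Let $s\ge4$. There is no extended Scharlemann cycle. Scharlemann cycles with disjoint label pairs have the same color. At most four labels are labels of Scharlemann cycles.
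\end{itemize}
\end{lemma}

\begin{proof}
Two $S$-cycles as in (2) would give a Klein bottle; see the proof of \cite[Lemma 2.4]{GT2}. Parts (1) and (3) are collected in \cite[Lemmas 2.2 and 2.3]{GW2} and come from \cite{BZ,GL1,W}. Their proofs use the irreducibility of $Y$, the minimality of $s$ and the faces in question, but not the topology of the surface containing those faces.
\end{proof}

Let $D$ be a black Scharlemann cycle of length $k$ on a handle $H$, and suppose that its edges lie in an annulus $A\subset\hS$. Let $V_D$ be a thin regular neighborhood of $A\cup H\cup D$ in $\B$, and let $U$ be the closure of $\B-V_D$. Let $\Sigma$ be the genus two surface obtained by tubing $\hS$ along $H$. The same notation is used for white cycles.

\begin{lemma}\label{lem:solid}
\begin{itemize}
\item[(1)] $V_D$ is a solid torus around which $A$ winds $k$ times. Its frontier is an essential annulus in $\B$.
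\item[(2)] Let $c$ be a cycle whose corners all lie on $H$ and which is not parallel to $\partial D$ on $\Sigma$. Then $c$ is essential on the torus $\partial U$. If $c$ bounds a disk face, then $c$ crosses the annulus $\hS-A$ at least twice, and at least three times if $k=2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The edges of $D$ fall into two isotopy classes in $A$, with $k'$ and $k-k'$ members. Closed up through $H$, these give a free basis of $\pi_1(A\cup H)$. In this basis $\partial D$ reads the coding of a periodic orbit of an exchange of two intervals, which is a primitive word. So $V_D$ is a solid torus, in which the basis elements represent $k-k'$ and $-k'$. Hence $A$ winds $k\ge2$ times. The frontier is not parallel to $\hS-A$, since $\B$ is not a solid torus.

(2) If $c$ bounds a disk on $\partial U$, this disk contains exactly one of the two copies of $D$, because $c$ has non-zero intersection number with the meridian of $H$. Then $c$ is parallel to $\partial D$. So $c$ is essential. If it bounds a face, then $U$ is a solid torus with meridian $c$, around which $\hS-A$ winds some number $n$ of times. Since $\hS$ is incompressible, $n\ge2$. If $k=n=2$, then $\B$ contains a Klein bottle.
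\end{proof}

For a cycle $D$, let $D+j$ be the cycle, if there is one, obtained by moving every edge $j$ steps forward in its class. A \textit{stack} is a maximal sequence $D,D+1,\dots,D+m-1$. We call $m$ its \textit{width}, $D$ its \textit{bottom} and $D+m-1$ its \textit{top}. The corners of a stack of cycles of length $k$ fill $k$ intervals of $m$ consecutive indices. If one member bounds a disk face, so do all. Two cycles on $H$ that are parallel on $\Sigma$, with no vertex between them, belong to one stack. Indeed, they cross the meridians of $H$ coherently, so these meridians cut the annulus between them into rectangles.

\begin{lemma}\label{lem:annuli}
\begin{itemize}
\item[(1)] If essential annuli in $\B$ and $\W$ have the same boundary, then their union meets $K^*$ at least $s$ times.
\item[(2)] $K^*$ does not lie in a submanifold $N$ of $Y$ that is Seifert fibered over the disk with two exceptional fibers.
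\end{itemize}
\end{lemma}

\begin{proof}
(1) The union is a torus. It is incompressible, since an outermost arc of intersection of a compressing disk with $\hS$ would give a boundary compression of one of the annuli.

(2) The torus $\partial N$ is incompressible in $N$, and $N$ is not a solid torus. As $M$ is irreducible and atoroidal, $\partial N$ bounds a solid torus outside $N$. So $Y$ is either reducible or Seifert fibered over the sphere with at most three exceptional fibers. In the latter case it has no separating incompressible torus.
\end{proof}

\section{Generic case}\label{sec:generic}

In this section $s\ge6$. Relative to a label pair $\{i,i+1\}$, the labels $i-d$ and $i+1+d$ have \textit{depth} $d$, where $0\le d\le s/2-1$.

\begin{lemma}\label{lem:label}
There is a label $x$ which is not a label of a Scharlemann cycle and has the following property. Relative to the label pair of any $S$-cycle, $x$ has depth $d\ge2$. Moreover either $d=s/2-1$, or $d=s/2-2$ and the two deepest labels form the label pair of a Scharlemann cycle.
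\end{lemma}

\begin{proof}
We use Lemma \ref{lem:known}. If there is no $S$-cycle, take any label that is not a label of a Scharlemann cycle. Otherwise we may assume that the label pairs of $S$-cycles are $\{1,2\}$ and possibly $\{2,3\}$. If both occur, take $x=s/2+2$. It cannot be a label of a Scharlemann cycle, as there would then be five such labels. If only $\{1,2\}$ occurs, take $s/2+1$ or $s/2+2$, unless both are labels of Scharlemann cycles. In that case they form a label pair of the same color as $\{1,2\}$. Then $s\ge8$, and we take $x=s/2$.
\end{proof}

\begin{lemma}\label{lem:trigon}
After relabelling, there is an $S$-cycle $\sigma$ on $H_1$ which is adjacent to a bigon $\beta$ with corners on $H_0,H_2$ and to a $3$-gon $\tau$ with corners on $H_0,H_2,H_0$. Furthermore, for $1\le j\le d$ there is a pair of edges with labels $\{1-j,2+j\}$, forming a loop $C_j$ on $\hS$. The edges of $C_1$ lie on $\beta$ and $\tau$, and $C_j$ is joined to $C_{j+1}$ by two bigons.
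\end{lemma}

\begin{proof}
By \eqref{eq:x}, some $x$-face $E$ has at most three sides. It contains a Scharlemann cycle, none of whose edges is a side of $E$. Since this cycle is not extended, $E$ does not consist of bigons. So $E$ consists of one $3$-gon $\tau$ and three families of edges parallel in $F$, each running from a side of $\tau$ to the first edge with label $x$. For the same reason $\tau$ is not a Scharlemann cycle, and every $S$-cycle in $E$ is adjacent to $\tau$ and to a bigon.

Let $\sigma$ be such an $S$-cycle, and let its label pair be $\{1,2\}$. Then $\tau$ has corners on $H_0$, $H_2$ and some $H_v$ with $v$ even. Suppose that $4\le v\le s-2$. The other two families have labels $(3+j,v-j)$ and $(v+1+j,s-j)$ for $j=0,1,\dots$. The label $x$ is missing from one of the ranges $[3,v]$ and $[v+1,s]$. The corresponding family continues until its labels pass each other, and so contains an $S$-cycle. This $S$-cycle is adjacent to $\tau$, so its label pair is $\{3,4\}$ or $\{s-1,s\}$. This contradicts Lemma \ref{lem:known}(2).

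Hence $H_v$ is $H_0$ or $H_2$, and by symmetry we may take $H_0$. The family containing $\sigma$ and the family starting at the $\{0,3\}$-edge of $\tau$ supply the loops $C_j$.
\end{proof}

\begin{proposition}\label{prop:six}
$s\ge6$ is impossible.
\end{proposition}

\begin{proof}
Let $\sigma$ be black, let $C_0$ be the essential loop formed by its edges, and let $e$ be the $\{0,1\}$-edge of $\tau$. The graph $C_0\cup e\cup C_1$ lies in an annulus $A$, obtained from its regular neighborhood by filling in the complementary disks. Let $N$ be a regular neighborhood of $A\cup H_0\cup H_2\cup\beta\cup\tau$ in $\W$. The faces run over $(H_0,H_2)$ with the independent multiplicities $(1,1)$ and $(2,1)$. So $\partial N$ is a torus, and the frontier $A'$ of $N$ is an annulus. It meets $K^*$ four fewer times than $A$ does.

Suppose that $C_1$ is inessential on $\hS$. Use $e$ and the edges of $\beta$ as a maximal tree. Then $\pi_1N$ is generated by the core $c$ of $A$ and the cores $y,z$ of $H_0,H_2$, with relations $yz=1$ and $yczy=1$. So $\pi_1N=\langle c\rangle$, and $A'$ is parallel to $A$. Replacing $A$ by $A'$ reduces $s$, a contradiction.

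Thus $C_1$ is essential. The two bigons joining $C_j$ to $C_{j+1}$ extend through the handles to an annulus in $Y$, so every $C_j$ is essential. By Lemma \ref{lem:label}, each vertex other than $u_0,\dots,u_3$ now lies on an essential loop disjoint from $C_0\cup e\cup C_1$. Such a loop misses $A$. So $A$ contains exactly four vertices, and $A'$ misses $K^*$.

If $A'$ were parallel into $\hS$, then $\hS$ would be isotopic to a torus meeting $K^*$ in $4$ or $s-4$ points. So $A'$ is essential in $\W$. The frontier of $V_\sigma$ is an essential annulus in $\B$ with the same boundary, and it meets $K^*$ twice. This contradicts Lemma \ref{lem:annuli}(1).
\end{proof}

\section{The case $s=4$}\label{sec:four}

Let $H_1,H_3$ be black. An edge with labels $i,j$ is an \textit{$ij$-edge}. The corner starting at $(i,t)$ is the \textit{$i$-corner at $t$}. A Scharlemann cycle on $H_i$ is an \textit{$i$-cycle}, and $t$ is \textit{$i$-occupied} if the $i$-corner at $t$ belongs to one. Two consecutive corners of $\partial F$ never both belong to Scharlemann cycles. Let $m_i$ be the number of $i$-cycles, and let $n=\sum m_i$.

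The numbers of $12$-edges and $34$-edges are equal, say to $a$, and there are $r-a$ edges of each other type. A white disk face which is not a Scharlemann cycle meets $12$-edges and $34$-edges alternately. Between them it has \textit{strings} of $2$-corners joined by $23$-edges, and strings of $4$-corners joined by $41$-edges. Call the face \textit{simple} if it has just one $34$-edge. In this section a \textit{bigon} means a simple face whose two strings both have length one. Let $\nu$ be the number of $34$-edges whose white face is not simple. It is also the number of $12$-edges with this property.

Apart from Scharlemann cycles, there are at most $a-\nu/2$ white disk faces and at most $r-a$ black ones. The Euler characteristics of the faces add up to $1-2g+2r$. Hence $r+1-2g\le n-\nu/2$, that is,
\begin{equation}\label{eq:four}
\delta\le 2n-r-\nu .
\end{equation}
If equality holds, then each non-simple white face containing a $34$-edge contains exactly two.

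In particular $n>r/2$. Two adjacent handles together carry at most $r/2$ Scharlemann cycles. So we may assume that there are both $1$-cycles and $3$-cycles. Their edges contain disjoint essential loops on $\hS$. It follows that the $12$-edges form exactly two classes, and so do the $34$-edges. All remaining edges cross one of two annuli $E_1,E_2$ between these loops. Around each vertex the two classes alternate with two \textit{sectors}, possibly empty, which face $E_1$ and $E_2$. By Lemma \ref{lem:solid}(2), the $i$-cycles form one stack for $i=1,3$. Let $k_i$ be their length. By Lemma \ref{lem:known}(2), $k_1$ and $k_3$ are not both $2$.

\begin{lemma}\label{lem:bigon}
\begin{itemize}
\item[(1)] All bigons use the same class of $12$-edges and the same class of $34$-edges.
\item[(2)] Every $2$-cycle or $4$-cycle has edges in both $E_1$ and $E_2$.
\end{itemize}
\end{lemma}

\begin{proof}
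(1) Two bigons extend through $H_2$ and $H_4$ to an annulus containing $K^*\cap\W$. If they use different classes of either type, then one boundary component is essential on $\hS$, and hence both are. Attach to a neighborhood of this annulus the solid tori $V_D$ of a $1$-cycle and a $3$-cycle. The result contradicts Lemma \ref{lem:annuli}(2).

(2) Suppose, say, that the edges of a $2$-cycle $D$ all cross $E_1$. Together with the $12$-edges they lie in an annulus containing $u_1,u_2,u_3$ but not $u_4$. Using this annulus, form $V_D$ and $V_{D'}$ for a $1$-cycle $D'$. Each frontier meets $K^*$ once, contrary to Lemma \ref{lem:annuli}(1).
\end{proof}

Let $D$ be a Scharlemann cycle whose edges lie in two classes, and let $u$ be an end of its handle. The corners of $D$ cut $\partial F$ into \textit{arcs}. An arc is \textit{open at $u$} if the two edges of $D$ that bound it at $u$ are in different classes. Otherwise all points of $u$ in the arc lie on edges of that one class. Exactly two arcs are open at $u$.

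\begin{lemma}\label{lem:open}
If $D$ has length at least three, then the pairs of arcs open at the two ends of its handle are different.
\end{lemma}

\begin{proof}
Otherwise the two open arcs divide the corners into two blocks, and the edges of each class carry one block onto a block, preserving order. Since $D$ is a single cycle, the blocks are exchanged. Then every corner returns to itself after two steps.
\end{proof}

\subsection{All four handles carry Scharlemann cycles}

Here the above discussion applies to both colors, and $k_i$ is defined for all $i$. By Lemma \ref{lem:bigon}(2), the four classes at each vertex alternate in type.

\begin{proposition}\label{prop:allfour}
Some handle carries no Scharlemann cycle.
\end{proposition}

\begin{proof}
Suppose not. List the $\sum k_im_i$ corners of Scharlemann cycles in order along $\partial F$. Measured in corners, the steps from one to the next have length at least two and total length $4r$. Let $d_j$ be the number of steps of length $j$. Then \eqref{eq:four} gives
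\begin{equation}\label{eq:steps}
\delta\le \frac{d_2}2+\frac{d_3}4-\sum_i(k_i-2)m_i .
\end{equation}
A step of length three goes from a corner starting at $(i,t)$ to a corner ending at $(i,t+1)$. So $(i,t)$ is the last point of a class of $\{i,i+1\}$-edges, and $d_3\le8$.

A step of length two joins corners of the same color. We claim that the number of black ones is at most $2(k_1-2)m_1+2(k_3-2)m_3$, with strict inequality if $k_1,k_3\ge3$.

Choose a white Scharlemann cycle of length at least three. A black step of length two lies in one of its arcs, and this arc is open at both ends of the white handle. By Lemma \ref{lem:open}, all such steps lie in one arc $I$. At each of these two vertices, $I$ contains only one class of $12$- or $34$-edges. Hence an $i$-cycle has at most $k_i-1$ corners in $I$ for $i=1,3$. If $k_1,k_3\ge3$, the number of steps is less than $(k_1-1)m_1+(k_3-1)m_3$, and the claim follows.

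If, say, $k_1=2$, then the $1$-corners of these steps lie in one interval of the stack of $1$-cycles. So their $3$-corners lie in one arc of a $2$-cycle and in one arc of a $4$-cycle. These $3$-corners therefore all have the same class at $u_3$ and the same class at $u_4$. In a cyclic word of length $k_3\ge3$ containing two different letters, a given subword of length two occurs at most $k_3-2$ times. Each corner belongs to two steps, so the claim follows again.

The same holds for white steps. Now \eqref{eq:steps} and $\delta\ge2$ force $d_3=8$ and, after relabelling, $k_1=k_2=2$. Since $d_3=8$, the first and last edge of each class belong to Scharlemann cycles. So all $12$-edges and $23$-edges belong to $S$-cycles. Consequently each class of $34$-edges has $m_1$ edges, and each class of $41$-edges has $m_2$ edges.

By Lemma \ref{lem:open}, a $3$-cycle has an arc that is open at $u_3$ but not at $u_4$. This arc contains a whole class of $23$-edges at $u_3$, and lies within a class of $34$-edges at $u_4$. So $m_1>m_2$. An arc of a $4$-cycle that is open at $u_1$ but not at $u_4$ gives $m_2>m_1$ in the same way.
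\end{proof}

After relabelling, we may now assume that there is no $4$-cycle and that $k_1\le k_3$. An index is \textit{double} if it is both $1$-occupied and $3$-occupied, and \textit{free} if it is not occupied at all. Let $\omega$ and $\varphi$ be the numbers of double and free indices. At least $2m_2$ indices are $2$-occupied, and none of them is $1$- or $3$-occupied. So $r\ge k_1m_1+k_3m_3-\omega+2m_2+\varphi$, and
\begin{equation}\label{eq:double}
\delta\le\omega-(k_1-2)m_1-(k_3-2)m_3-\nu-\varphi .
\end{equation}

For a black Scharlemann cycle $T$, let $\omega(T)$ be the number of its corners at double indices. Let $\nu(T)$ be the number of its edges whose white face is not simple. We name the corners of a $3$-cycle by their indices, and write $t\to t'$ for its edge from $(4,t)$ to $(3,t')$. The white face of this edge contains the $4$-corner at $t$ and the $2$-corner at $t'$. The string containing the former has length one if and only if $(1,t+1)$ is on a $12$-edge. The string containing the latter has length one if $t'$ is double.

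\subsection{The case $k_1\ge3$}

\begin{proposition}\label{prop:long}
$k_1\ge3$ is impossible.
\end{proposition}

\begin{proof}
By \eqref{eq:double}, $\delta$ is at most the sum of the numbers
\[ \omega(T)/2-(k-2)-\nu(T)/2 \]
over all black Scharlemann cycles $T$, where $k$ is the length of $T$. This number is positive only if $k=\omega(T)=3$ and $\nu(T)=0$, and then it equals $1/2$. Call such a cycle \textit{exceptional}.

By Lemma \ref{lem:bigon}(1), an exceptional cycle has an edge that is not on a bigon. If $t\to t'$ is such an edge of a $3$-cycle, then $(1,t)$ is on a $12$-edge and $(1,t+1)$ is not. There are at most two such $t$. Similarly, such an edge of a $1$-cycle ends at a point $(1,t)$ for which $(4,t)$ is on a $34$-edge and $(4,t-1)$ is not. Hence $\delta=2$, there are two exceptional cycles on each black handle, and each of them has two edges on bigons.

Let $\alpha$ and $\alpha'$ be the translations, from $u_2$ to $u_1$ and from $u_4$ to $u_3$, of the classes used by bigons. A bigon gives $\alpha+\alpha'\equiv1\pmod r$. Let $\eta$ be the difference between the numbers of $41$-edges and $23$-edges crossing $E_1$. The other two classes translate by $\alpha\pm\eta$ and $\alpha'\pm\eta$. So the exceptional cycles give $3\alpha\pm\eta\equiv3\alpha'\pm\eta\equiv0$. Therefore $3$ is congruent to $0$ or $\pm2\eta$ modulo $r$. This is impossible, because $r=4g$ is even.
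\end{proof}

\subsection{The case $k_1=2$}

Write $k=k_3\ge3$. For a $3$-cycle $T$, put $\theta(T)=\omega(T)-(k-2)-\nu(T)$. Then \eqref{eq:double} becomes
\begin{equation}\label{eq:theta}
\delta\le\sum_T\theta(T)-\varphi-\Bigl(\nu-\sum_T\nu(T)\Bigr).
\end{equation}
A double index $t$ is \textit{full} if $(1,t)$ and $(1,t+1)$ are in the same class. At most two double indices are not full. We use two observations.
\begin{itemize}
\item[(a)] If $t$ is full and $t'$ is double, then the white face of $t\to t'$ is a bigon or is not simple.
\item[(b)] The two edges of $T$ at a full corner $t$ are not both on bigons.
\end{itemize}
For (b), note that their white faces contain the $12$-edges at $(2,t)$ and $(1,t+1)$. These are in different classes, because the two edges of the $S$-cycle at $t$ are.

Let $\omega'(T)$ be the number of full corners of $T$. By (a) and (b), $\omega'(T)=k$ implies $\nu(T)\ge2$, and $\omega'(T)=k-1\ge3$ implies $\nu(T)\ge1$. So
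\begin{equation}\label{eq:full}
\omega'(T)\le k-2+\nu(T),
\end{equation}
unless $k=3$, $\omega'(T)=2$ and $\nu(T)=0$. In that case we call $T$ \textit{special}.

\begin{lemma}\label{lem:local}
Let $T$ have edges $t_2\to t_1\to t_3\to t_2$. Suppose that $t_1,t_2$ are full and that $t_2\to t_1$ is on a bigon. Then there are $S$-cycles with corners at $\{t_1-1,t_2\}$ and at $\{t_1,t_2+1\}$. For $j=-1,0,1$ there is an edge $e_j$ from $(1,t_1+j)$ to $(2,t_2+1+j)$, and it is not on a bigon. Moreover:
\begin{itemize}
\item[(1)] if $t_3\to t_2$ is on a simple face, then $(4,t_1-2)$ and $(1,t_3+1)$ are on $41$-edges;
\item[(2)] if $t_1\to t_3$ is on a simple face, then $(3,t_2+2)$ and $(2,t_3)$ are on $23$-edges.
\end{itemize}
\end{lemma}

\begin{proof}
The $12$-edge of the bigon joins $(2,t_1)$ to $(1,t_2+1)$. It belongs to the $S$-cycle at $t_1$, whose other edge is $e_0$. Since $t_2$ is full, the preceding edge in its class belongs to the $S$-cycle at $t_2$, whose other edge is $e_{-1}$. Since $t_1$ is full, $e_0$ is followed by $e_1$. These three edges are in the class not used by bigons.

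The face in (1) contains $e_{-1}$, and its string of $2$-corners has length one. So its string of $4$-corners is longer. That string begins at $t_3$ and ends at $t_1-2$, which gives (1). Part (2) follows in the same way, using $e_1$.
\end{proof}

Suppose that $T$ is special, with corners named as in Lemma \ref{lem:local}. Then $\theta(T)=1$, and neither $T+2$ nor $T-2$ exists. Let $f_0$ be the white face of $e_0$, which is not a bigon. It contains the edge $t_3+1\to t_2+1$ if $T+1$ exists, and the edge $t_1-1\to t_3-1$ if $T-1$ exists.

The index $t_3+1$ is not double, so $\theta(T+1)\le1$. If $t_3-1$ is double, then $f_0$ is not simple by (a), so $\theta(T-1)\le1$ in any case. If both $T+1$ and $T-1$ exist, then both strings next to $e_0$ have length one. In that case $f_0$ is not simple, and $\theta(T+1)\le0$. Thus $\sum\theta\le2$ if there is a special cycle. If there is none, the same bound follows from \eqref{eq:full}.

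Since $\delta\ge2$, equality holds throughout \eqref{eq:theta}, and we have the following.
\begin{itemize}
\item[(c)] $\sum\theta=2$, and no index is free.
\item[(d)] A non-simple white face containing a $34$-edge contains exactly two, and both belong to $3$-cycles.
\end{itemize}
Say that the two intervals of $1$-occupied indices \textit{abut} if the top of one is immediately followed by the bottom of the other. Then a sector at $u_2$ is empty, so there is no $2$-cycle by Lemma \ref{lem:bigon}(2). Hence:
\begin{itemize}
\item[(e)] If the intervals abut, then every index is $1$-occupied or $3$-occupied.
\end{itemize}

\begin{lemma}\label{lem:special}
No $3$-cycle is special.
\end{lemma}

\begin{proof}
Let $T$ be special. We first show that, if $T+1$ exists, then $t_3+2$ is not $2$-occupied. Otherwise the arcs of $T$ open at $u_3$ are those starting at $t_3$ and at $t_2$, by Lemma \ref{lem:local}(2). By Lemma \ref{lem:bigon}(2), some $2$-occupied index lies between the corners $t_1$ and $t_2+1$ of an $S$-cycle. It is not in the arc starting at $t_1$, so $t_3$ lies between $t_1$ and $t_2$. The arc from $t_1$ to $t_3$ is not open at $u_3$, so $t_2\to t_1$ and $t_1\to t_3$ are parallel. The band between them meets $u_4$ in the arc from $t_2$ to $t_1$. But this arc contains $(4,t_1-2)$, which is on a $41$-edge.

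Suppose that the stack is $T,T+1$. By (c), $\theta(T+1)=1$, so $f_0$ is simple. Its string of $2$-corners has length one, so $(1,t_3+2)$ is on a $41$-edge. Thus $t_3+2$ is not $1$-occupied. It is not $3$-occupied either, since it would have to be $t_1$ or $t_2$, and these are $1$-occupied. So $t_3+2$ is free, a contradiction.

Hence $T-1$ exists and $\theta(T-1)=1$. Its corner $t_1-1$ is full. Its corner $t_2-1$ is double, for otherwise $t_3-1$ would have to be double, and then $\nu(T-1)\ge1$ would give $\theta(T-1)\le0$. If $t_2-1$ is not full, then the intervals abut there, and $t_1-1$ is the bottom of its interval. They do not abut at the other end, since $t_3$ is not $1$-occupied. So $t_1-2$ is not $1$-occupied, and (e) contradicts Lemma \ref{lem:local}(1). Thus $t_2-1$ is full.

If $\nu(T-1)=0$, then $T-1$ is special and the stack is $T-1,T$, which we have excluded. So all corners of $T-1$ are double, $\nu(T-1)=1$, and $f_0$ is not simple. By (d), $T+1$ exists, and the two $34$-edges of $f_0$ are $t_1-1\to t_3-1$ and $t_3+1\to t_2+1$.

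The string of $f_0$ which begins with the $4$-corner at $t_3+1$ leads to the $12$-edge at $(2,t_3-1)$. This edge is the last of its class, by Lemma \ref{lem:local}(2). If the string had length one, the edge would also be the first of its class, by Lemma \ref{lem:local}(1). But each class has at least two edges. So $(1,t_3+2)$ is on a $41$-edge. As before, $t_3+2$ is not $3$-occupied, since all corners of $T-1$ are double. So it is free, a contradiction.
\end{proof}

\begin{proposition}\label{prop:four}
$s=4$ is impossible.
\end{proposition}

\begin{proof}
By (c) and Lemma \ref{lem:special}, equality holds in \eqref{eq:full} for every $T$, and two double indices $p,q$ are not full. These are the corners of the top $S$-cycle. Let $T_p,T_q$ be the $3$-cycles with corners $p,q$. Let $f_p$ be the white face of the edge of $T_p$ ending at $p$. It contains the edge from $(2,p)$ to $(1,q)$ and the $4$-corner at $q-1$. Define $f_q$ symmetrically. They are not both bigons.

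\medskip
\noindent\textit{Case 1: $f_p$ and $f_q$ are simple.}
Say that $f_q$ is not a bigon, and let $o\to q$ be its $34$-edge. Then $(4,p-1)$ and $(1,o+1)$ are on $41$-edges. So $T_p$ is the bottom of the stack, and $o$ is not full. Equality in \eqref{eq:full} shows that $\nu(T_q)=0$ and that all corners of $T_q$ other than $o,q$ are full.

If $f_p$ is not a bigon either, then by symmetry $T_q$ is the bottom too, and it has edges $p\to q\to p$. This contradicts $k\ge3$. So $f_p$ is a bigon, and $T_p$ has the edge $q-1\to p$.

Suppose that $T_p+1$ exists. Then it is $T_q$, and it has the edge $q\to p+1$. The corner $p+1$ is full, so the intervals abut. Let $p'$ be the bottom of the interval containing $p$. The white face of $q\to p+1$ is simple and contains the edge from $(2,p+1)$ to $(1,p')$, which is in the class not used by $f_p$. So $(1,q+1)$ and $(4,p'-1)$ are on $41$-edges. Then $p'-1$ is neither $1$-occupied nor $3$-occupied, contrary to (e).

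Hence $T_p=T_q$ is the only $3$-cycle, $o=p$, and all its corners are double. The points $(3,q-1)$ and $(3,q)$ are in different classes, for otherwise the edge $p\to q$ would be preceded by a $34$-edge at $(4,p-1)$. So a sector at $u_3$ is empty, and there is no $2$-cycle. As $(1,p+1)$ is on a $41$-edge, $p+1$ is free, a contradiction.

\medskip
\noindent\textit{Case 2: one of them, say $f_q$, is not simple.}
Put $T=T_q$. Equality in \eqref{eq:full} gives $\omega'(T)=k-1$ and $\nu(T)=1$. By (a), the $k-2$ edges between full corners are on bigons. So $k=3$ by (b), and Lemma \ref{lem:local}(1) applies with $t_3=q$. In particular $T-2$ does not exist. The top $S$-cycle has corners $t_1+i$ and $t_2+1+i$ for some $i\ge1$.

Suppose that $q=t_1+i$. Then $p=t_2+1+i$ lies in the arc of $T$ from $t_2$ to $t_1$, and $p\ne t_1-1$. Since $p$ is $3$-occupied, $T+i+1$ exists. But then $q$ is a corner of both $T$ and $T+i$.

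So $p=t_1+i$, which lies in the arc from $t_1$ to $t_2$. Either $p=t_2-1$ or $T+i$ exists. In the first case the intervals abut, and $t_1-1$ is the bottom of its interval. Since $(1,q+1)$ is on a $41$-edge, $t_1-2$ is not $1$-occupied. Again (e) contradicts Lemma \ref{lem:local}(1).

In the second case, $f_q$ contains $e_1$ and the edge from $(1,p)$ to $(2,q)$. If $i=1$, these coincide and $f_q$ is a bigon. If $i\ge2$, then $t_2+2$ and $p-1$ are $3$-occupied. By (d), the second $34$-edge of $f_q$ is then $t_1+i-1\to t_2+2$. But an edge leaving the interval of the stack containing $t_1$ arrives in the interval containing $t_3$, not in the one containing $t_2$.
\end{proof}

\section{The case $s=2$}\label{sec:two}

Every edge now joins $u_1$ to $u_2$. Name an edge $t$ if it ends at $(2,t)$, and let $(1,\psi(t))$ be its other end. There are at most four classes, and any two of them lie in an annulus. Each class is an interval of $\mathbb Z/r$ on which $\psi$ is a translation, and $\psi$ reverses the cyclic order of the classes.

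The black cycles are the orbits of $\psi$, and the white cycles are the orbits of $\psi+\varepsilon$, where $\varepsilon=-1$. We allow $\varepsilon=\pm1$, so that we may exchange the colors or reverse the direction of the circle. In this section a \textit{disk} means a disk face. Every disk is a Scharlemann cycle, and so uses at least two classes. If there are $N$ disks, then $N\ge r+1-2g$, that is,
\begin{equation}\label{eq:two}
\delta\le2N-r .
\end{equation}

\begin{lemma}\label{lem:three}
A black disk and a white disk together use at least three classes.
\end{lemma}

\begin{proof}
Otherwise their edges lie in one annulus. The union of their solid tori $V_D$ then contradicts Lemma \ref{lem:annuli}(2).
\end{proof}

Let $Z$ be a stack of black cycles of length $k$ and width $m$. The map $\psi$ preserves the height of an edge in $Z$, so $\psi+\varepsilon$ changes the height by $\varepsilon$. Therefore the edges of $Z$ form $k$ \textit{runs}, each consisting of $m$ consecutive edges of a white cycle. The edges which follow these runs are the neighbors, in direction $\varepsilon$, of the $k$ intervals of $Z$. The same holds with the colors exchanged.

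\subsection{Some disk is a bigon}

Let a black bigon use classes $a,b$, where $m=|a|\le|b|$. A single reflection of the circle carries every class onto its image under $\psi$, and the translations of $a$ and $b$ are opposite. So the center of $\psi(a)$ is either the center of $b$ or the antipodal point. The latter is impossible, since $\psi(a)$ meets $b$ and $|a|+|b|\le r$. Thus $b$ consists of intervals $b_1,\psi(a),b_2$, in this order, with $|b_1|=|b_2|=\mu\ge0$. The edges of $a\cup\psi(a)$ form a stack $Z$ of $m$ bigons.

Let $X$ be the number of edges outside $a\cup b$. Let $h$ be the number of black disks outside $Z$, and $f$ the number of white disks. By \eqref{eq:two} and Lemma \ref{lem:solid}(2),
\begin{equation}\label{eq:bigon}
\delta\le2h+2f-2\mu-X,\qquad X\ge3h .
\end{equation}
Every white disk has an edge outside $a\cup b$, and at most two white disks meet $Z$.

\begin{lemma}
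$h\ge1$.
\end{lemma}

\begin{proof}
Suppose that $h=0$. There are $2\mu+X$ edges outside $Z$, and a white disk missing $Z$ contains at least two of them. So $\delta\ge2$ forces two white disks, each made of one run of $Z$ and one edge outside $a\cup b$. Looking at the edges that follow the runs, we see that $\mu=0$ and that $a,b$ are not adjacent.

Let the cyclic order of the classes be $a,c,b,d$. Then $\psi$ fixes $c$ and $d$ pointwise, and it follows that $|c|=|d|=1$. Up to exchanging $c$ and $d$, the two disks read $c(ba)^jb$ and $d(ab)^ja$, where $m=2j+1$.

Regard each letter as an element of $\pi_1\W$, by closing up an edge through the white handle. The boundaries of the two disks cut the tubed torus into a planar surface, and $\W$ is irreducible. So the letters generate $\pi_1\W$. On $\hS$ we have $ac^{-1}bd^{-1}=1$, and eliminating $c,d$ gives
\[ (ab)^{j+1}(ba)^{j+1}=1 . \]
Thus $\pi_1\W$ is generated by $a$ and $ab$, and $a$ conjugates $v=(ab)^{j+1}$ to its inverse. Since $\pi_1\W$ is torsion-free and not cyclic, $v$ generates an infinite cyclic normal subgroup, which is not central. A Haken manifold with an infinite cyclic normal subgroup is Seifert fibered \cite[Theorem VI.24]{J}. As $v$ is not central, $\W$ has a fibration with non-orientable base. So $\W$ contains a Klein bottle, a contradiction.
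\end{proof}

\begin{lemma}
The classes $a$ and $b$ are adjacent.
\end{lemma}

\begin{proof}
Suppose that the cyclic order is $a,c,b,d$. The complement of $Z$ consists of the intervals $I_1=c\cup b_1$ and $I_2=b_2\cup d$. The map $\psi$ carries $c\cup b_2$ onto $I_1$ and $d\cup b_1$ onto $I_2$. If $\mu=0$, it fixes $c\cup d$ and $h=0$. So $\mu\ge1$.

A white disk missing $Z$ uses two classes, so it contains an edge of $b_1$ and an edge of $b_2$. One edge of $b_1\cup b_2$ is sent into $a$ by $\psi+\varepsilon$. Hence at most $\mu-1$ white disks miss $Z$, and $f\le\mu+1$. Now \eqref{eq:bigon} gives $\delta\le2-h\le1$.
\end{proof}

\begin{proposition}\label{prop:bigon}
No disk is a bigon.
\end{proposition}

\begin{proof}
We may assume that the cyclic order is $a,b,c,d$, where $c$ or $d$ may be empty. The image of the interval $a\cup b$ under $\psi$ is its translate by $-\mu$. So $\psi+\varepsilon$ sends at most $\mu+1$ of its edges outside it. Hence the number $j$ of white disks meeting $a\cup b$ is at most $\mu+1$. If $f=j$, then \eqref{eq:bigon} gives $\delta\le1$.

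So some white disks use only $c$ and $d$. Let their lengths be $l_1,\dots,l_w$. None is a bigon, since its M\"obius band and that of a bigon of $Z$ would have isotopic boundaries and would form a Klein bottle.

Number the edges of $b_2\cup c\cup d$ from $0$ to $\mu+X-1$. We have $\psi(b_2)=b_1$. The first return map of $\psi$ to this interval translates $b_2$, $c$ and $d$ by
\[ X,\qquad |d|-\mu,\qquad -\mu-|c| \]
respectively. This is also the first return map of the rotation by $X$ of $\mathbb Z/(\mu+X+|c|)$. So the black cycles outside $Z$ correspond to the residue classes modulo $\gcd(X,\mu+|c|)$. By Lemma \ref{lem:solid}(2) they are parallel on $\partial U$. Since one of them bounds a disk, all do, and the greatest common divisor is $h$.

By Lemma \ref{lem:three}, each of these black disks meets $b_2$, so $\mu\ge h$. A white step within $c\cup d$ changes the residue by $\varepsilon$, so $h$ divides each $l_i$. Put $R=X-\sum l_i$. Then $h$ divides $R$, we have $R\ge j$, and \eqref{eq:bigon} becomes
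\[ \delta\le2h+2j-2\mu-R-\sum_i(l_i-2). \]
If $j=\mu+1$, then $R>h$, so $R\ge2h$ and $\delta\le1$. If $j\le\mu$, then $\delta\le h-(l_1-2)\le2$. Equality requires $w=1$ and $R=j=\mu=h=l_1$. Then $X=2h$, contrary to \eqref{eq:bigon}.
\end{proof}

\subsection{No disk is a bigon}

The map permuting the edges of a cycle reverses the cyclic order of the classes and preserves the order within each class. Three edges in distinct classes would thus be permuted by a reflection. So a $3$-gon reads $ijj$ for two classes $i,j$. Similarly, checking the four possible positions of the image shows that a $4$-gon using exactly three classes reads $jijl$.

\begin{lemma}\label{lem:onestack}
Each color has at most one stack of $3$-gons.
\end{lemma}

\begin{proof}
Let $Z_1,Z_2$ be two stacks of black $3$-gons, of widths $m_1,m_2$. Their boundaries cut $\Sigma$ into a four-holed sphere. Any other black cycle lies in this sphere and is not boundary-parallel, so it has length six. These cycles form a stack $Z_3$, of width $m_3\ge0$. If there are $f$ white disks, then
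\[ r=3m_1+3m_2+6m_3,\qquad \delta\le2f-m_1-m_2-4m_3 . \]
Let $Z_1$ read $ijj$. Two of its intervals lie in $j$, so one of its runs is followed by an edge of class $j$. Call this run \textit{distinguished}, and likewise for $Z_2$. By Lemma \ref{lem:solid}(2), $Z_2$ does not use the class $j$.

Suppose that $m_3=0$. The distinguished run of $Z_1$ is followed by a run of $Z_1$, and each white disk meets both stacks by Lemma \ref{lem:three}. So $f\le2$. Then $\delta\le2$, with equality only if $r=6$.

Suppose that $m_3\ge1$. A cycle of $Z_3$ cuts the four-holed sphere into two pairs of pants. All cycles cross the meridian of the black handle in the same direction, and $6=3+3$. So in each pair of pants, every arc of this meridian has one end on $Z_3$ and the other on $Z_1$ or $Z_2$. Hence each white cycle alternates between the six runs of $Z_3$ and the runs of $Z_1\cup Z_2$. If $m_3\ge2$, then $f\le6$ gives $\delta\le2$, with equality only if $r=18$.

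If $m_3=1$, let $n_i$ be the number of white disks made of one run of $Z_i$ and one edge of $Z_3$. Then $n_i=0$ if $m_i=1$, since there is no bigon. Also $n_i\le2$, since Lemma \ref{lem:three} excludes the distinguished run. As $2f\le6+n_1+n_2$, we get $\delta\le2+\sum(n_i-m_i)\le2$. Equality requires $m_1=m_2=2$, so that $r=18$.

But $\delta=2$ means $r=4g$, which is neither $6$ nor $18$.
\end{proof}

\begin{proposition}\label{prop:two}
$s=2$ is impossible.
\end{proposition}

\begin{proof}
For an edge $e$, let $p$ and $q$ be the lengths of its two faces, where a face that is not a disk is given length $\infty$. Give $e$ the weight $2/p+2/q-1$. The weights add up to $2N-r\ge\delta$. A weight is positive only if $\{p,q\}$ is $\{3,3\}$, $\{3,4\}$ or $\{3,5\}$, and it is then $1/3$, $1/6$ or $1/15$. Charge each positive weight to the adjacent $3$-gon, dividing it equally if there are two.

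Consider a stack of $3$-gons of width $m$ which reads $ijj$. Each of its edges contributes at most $1/6$. By Lemma \ref{lem:three}, a disk containing one of its three runs uses a third class, and so has length at least $m+1$. If $m=3$, the runs read $ijj$, $jji$ and $jij$, and only the last can lie in a $4$-gon. So the stack receives at most
\[ \tfrac12,\quad 1,\quad \tfrac9{10},\quad \tfrac45,\quad 0
\qquad\text{for}\qquad m=1,\ 2,\ 3,\ 4,\ \ge5 \]
respectively.

By Lemma \ref{lem:onestack}, $\delta\ge2$ forces $\delta=2$, and there is one stack of width two of each color. Moreover, every edge of these stacks contributes $1/6$, and every other edge has weight zero. So the black faces are two $3$-gons and some $4$-gons. Hence $r\equiv2\pmod4$, contrary to $r=4g$.
\end{proof}

\section{Proofs of the theorems}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $|r|\ge4g$, then $s$ is a positive even number. Propositions \ref{prop:six}, \ref{prop:four} and \ref{prop:two} exclude every value.
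\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $r$ is not an integer. By Gordon and Luecke \cite{GL2}, $K$ is an Eudave-Mu\~noz knot. These knots are closures of positive or negative braids \cite{E}. So, up to mirror image, $K$ is fibered with right-veering monodromy. For such a hyperbolic knot, every non-hyperbolic surgery slope lies in $[0,4g(K)]$ by \cite[Theorem 1.1]{N}. Hence $|r|<4g(K)$; see also \cite{EG}.

Now let $r$ be an integer with $|r|\ge4g(K)$. A reducible surgery on a knot that is not a cable has $|r|\le2g(K)-1$ \cite{MS}, so $K(r)$ is irreducible. By Theorem \ref{thm:general}, $K(r)$ contains a Klein bottle. For a hyperbolic knot with such a surgery, \cite[Corollary 1.3]{IT} states that $|r|\le4g(K)$, and that in the case of equality $K$ bounds a once-punctured Klein bottle with boundary slope $r$.
\end{proof}

\end{document}
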